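\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Can}{\mathfrak{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fr}{\mathbb{F}_2}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\hs}{\mathfrak{h}}
\newcommand{\ks}{\mathfrak{k}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Att}{\operatorname{Att}}
\newcommand{\Rep}{\operatorname{Rep}}

\title{Which diagram groups embed into Thompson's groups?}
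\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every braided (resp. planar, annular) diagram group maps to Thompson's group $V$ (resp. $F$, $T$) with a kernel that is a centreless subgroup of a right-angled Artin group. In particular, we solve a problem of Guba and Sapir: a subgroup of a planar diagram group embeds into $F$ if and only if it has no non-abelian free subgroup. We also determine which countable planar diagram groups embed into $T$ and into $V$, the only obstruction for $V$ being $\Z^2 \ast \Z$, and we show that all of them embed into $2V$.
\end{abstract}

\tableofcontents

\section{Introduction}

Thompson's groups $F \subset T \subset V$ are the basic examples of the planar, annular and braided diagram groups of Guba and Sapir \cite{GS97}, and one may ask how far an arbitrary diagram group is from being a subgroup of one of them. Guba and Sapir \cite{GS06} in the planar case, and Genevois \cite[Theorem 1.1]{Gen19} in general, showed that a diagram group maps to the corresponding Thompson group with a kernel that embeds into a right-angled Artin group. This article is about removing that kernel. Our main theorem removes its centre.

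\begin{thm}\label{thm:main}
Every braided (resp. planar, annular) diagram group $G$ fits into an exact sequence
$$1 \to R \to G \to S \to 1$$
where $S$ embeds into $V$ (resp. $F$, $T$), and where $R$ embeds into a right-angled Artin group and has trivial centre. The same holds for all subgroups of planar and annular diagram groups, and for all finitely generated subgroups of braided diagram groups.
\end{thm}

Two elements of a right-angled Artin group either commute or generate a free group $\Fr$ of rank two \cite{Bau}. So $R$ is either trivial or contains $\Fr$, and we get:

\begin{cor}\label{cor:main}
If a group $G$ as in Theorem \ref{thm:main} does not contain $\Fr$, then it embeds into $V$ (resp. $F$, $T$).
\end{cor}

Such groups were known to embed only modulo a free abelian normal subgroup \cite{GS06}, \cite[Section 5]{Gen19}. The planar case answers \cite[Problem 6.5]{GS06}, which is raised again for diagram groups in \cite[Section 6]{Survey}. For subgroups of braided diagram groups, finite generation cannot be dropped, even for countable solvable groups (Proposition \ref{prop:counter}).

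A group containing $\Fr$ does not embed into $F$ \cite{BS}, but it may embed into a larger Thompson group. For planar diagram groups, we determine exactly when it does.

\begin{thm}\label{thm:planar}
A countable planar diagram group
\begin{itemize}
\item[(i)] embeds into $F$ if and only if it does not contain $\Fr$;
\item[(ii)] embeds into $T$ if and only if it contains neither $\Fr \times \Z$ nor $\Z^2 \ast \Z$;
\item[(iii)] embeds into $V$ if and only if it does not contain $\Z^2 \ast \Z$.
\end{itemize}
\end{thm}

That $\Z^2 \ast \Z$ does not embed into $V$ is a theorem of Bleak and Salazar-D\'iaz \cite{BSD}, and the analogue of (iii) for right-angled Artin groups is due to Corwin and Haymaker \cite{CH}. By a recent result on surface groups \cite{Crit}, criterion (iii) does not extend to annular or braided diagram groups (Example \ref{ex:surface}). In the Brin--Thompson group $2V$, no obstruction remains:

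\begin{thm}\label{thm:2V}
Every countable subgroup of a planar, annular, or torsion-free braided diagram group embeds into $2V$.
\end{thm}

Finitely generated right-angled Artin groups are braided diagram groups \cite{BGN}, and for them this is a theorem of Salo \cite{Salo}.

We start from the morphism $\pi$ to $V$ used in \cite{GS06, Gen19}. It attaches to each hyperplane of Farley's median graph a subset of the Cantor set, and transverse hyperplanes get disjoint subsets. The hyperplanes crossed by axes of elements of a normal subgroup $N \leq \ker \pi$ then fall into classes which occupy disjoint open sets, and $\pi$ can be modified on these sets. When $N$ is abelian, each class behaves like a line and we insert a translation. In a planar diagram group without $\Z^2 \ast \Z$, each class contains a tree and we insert a free group.

Section \ref{sec:setup} introduces this machinery. Sections \ref{sec:abelian} and \ref{sec:planar} treat the two situations just described. Section \ref{sec:app} contains the proofs of the three theorems and the counterexamples. A lemma on Schreier graphs is deferred to the appendix.

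\section{Diagram groups and their median graphs}\label{sec:setup}

\subsection{Thompson's groups and diagrams}

Let $\Can=\{0,1\}^{\mathbb{N}}$, ordered lexicographically. A \emph{cone} is a subset $u\Can$, where $u$ is a finite word. A \emph{chart} is an injective map $\Can \to \Can$ which is a prefix replacement $u\xi \mapsto u'\xi$ on each cone of some finite partition. The bijective charts form $V$, and $F$ (resp. $T$) is the subgroup preserving the order (resp. the cyclic order). Recall that $F \times F$ embeds into $F$, that $V \times V$ embeds into $V$, and that $T$ contains all countable free groups. A non-empty clopen set can be cut into $n$ cones for every large $n$, so any two such sets are in bijection by a piecewise prefix replacement.

Fix a semigroup presentation $\PP=\langle \Sigma \mid \mathcal{R} \rangle$ and a word $w \in \Sigma^+$. As usual, if $u=u'$ belongs to $\mathcal{R}$ then $u'=u$ does not. Each relation thus gives two distinct \emph{oriented relations} $\rho=(u \to u')$ and $\rho^{-1}=(u' \to u)$. A \emph{braided diagram} is a finite acyclic network of transistors and $\Sigma$-labelled wires running down from the top to the bottom of a frame. Each transistor is labelled by some $\rho=(u \to u')$; its top wires spell $u$ and its bottom wires spell $u'$. A \emph{dipole} consists of a transistor labelled $\rho$ and a transistor labelled $\rho^{-1}$ such that the bottom wires of the first are, in order, the top wires of the second. Modulo dipoles, the $(w,w)$-diagrams form the group $D_b(\PP,w)$. Those which can be drawn without crossings in a rectangle (resp. an annulus) form the subgroup $D(\PP,w)$ (resp. $D_a(\PP,w)$). We write $+$ for juxtaposition and $\epsilon$ for a trivial, possibly empty, diagram. Details can be found in \cite[Section 2]{Gen19}.

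Let $X$ be \emph{Farley's graph}. Its vertices are the reduced diagrams with top label $w$, up to permuting the bottom wires; we call these the wires of the vertex. An edge starting from $v$ is given by an oriented relation $u \to u'$, its \emph{label}, and a list of distinct wires of $v$ spelling $u$, which it \emph{uses}. Its other endpoint is obtained by attaching a transistor to these wires and reducing. Two edges starting from $v$ span a square if and only if they use no common wire, and opposite sides of a square attach the same transistor. The graph $X$ is median, and $D=D_b(\PP,w)$ acts on it by left multiplication; see \cite{Far05} and \cite[Section 3]{Gen19}. With planar diagrams, and edges using consecutive wires, one gets a median graph on which $D=D(\PP,w)$ acts freely \cite{Far03}. The present section applies to both pairs $(D,X)$.

We use the following standard facts on median graphs. Each hyperplane bounds two halfspaces, and a geodesic crosses exactly the hyperplanes separating its endpoints, once each. Two distinct hyperplanes either cross a common square (they are \emph{transverse}) or bound nested halfspaces. If no third hyperplane separates them, they contain edges sharing a vertex. Filling in the squares gives a simply connected complex. Finally, a family of pairwise non-transverse hyperplanes is the edge set of a \emph{dual tree}, obtained by collapsing all the edges of the other hyperplanes.

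\subsection{Charts}

For $n \geq 1$, set $\kappa_{n,1}(\xi)=0^{n-1}\xi$ and $\kappa_{n,i}(\xi)=0^{n-i}1\xi$ for $2 \leq i \leq n$. The images of these charts partition $\Can$, from left to right. Given a diagram with top label $w$, we assign charts to its wires and transistors, going down. The $i$th top wire gets $\kappa_{|w|,i}$. A transistor whose top wires have charts $e_1,\ldots,e_m$ gets the chart $e$ defined by $e\kappa_{m,i}=e_i$, and its bottom wires get $e\kappa_{n,1},\ldots,e\kappa_{n,n}$.

The charts leaving a dipole are those entering it. So the wires of a vertex of $X$ have well-defined charts, whose images partition $\Can$. For $g \in D$, let $\pi(g) \in V$ be such that $\pi(g)\kappa_{|w|,i}$ is the chart of the $i$th bottom wire of $g$. Putting $g$ on top of a diagram composes all its charts with $\pi(g)$, so $\pi$ is a morphism. It sends planar diagrams into $F$ and annular diagrams into $T$.

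The chart of an edge is that of the transistor it attaches. Reversing an edge inverts its label and keeps its chart, and parallel edges have the same label and chart. So each oriented hyperplane has a label, and each hyperplane $J$ has a chart $e_J$ and a \emph{support} $U_J=e_J(\Can)$. We have $e_{gJ}=\pi(g)e_J$. Since $D$ preserves labels, it inverts no hyperplane.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] Transverse hyperplanes have disjoint supports. Two hyperplanes which are neither transverse nor separated by a third one have intersecting supports.
\item[(ii)] An edge is determined by its initial vertex, its label and its chart.
\item[(iii)] The group $\ker \pi$ acts freely on the vertices and embeds into a right-angled Artin group.
\end{itemize}
\end{lemma}

The last assertion is the theorem of \cite{GS06, Gen19}; we include the short argument.

\begin{proof}
Item (i) follows from the description of the squares. For (ii), the label and the chart determine the charts of the wires used, hence these wires. An element of $\ker\pi$ fixing a vertex permutes its wires while preserving their charts, so it is trivial.

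Consider the right-angled Artin group generated by the pairs $(\rho,e)$, with $\rho \in \mathcal{R}$ and $e$ a chart, in which two generators commute when the charts have disjoint images. Edges of $X$ are labelled by generators and their inverses, in a $\ker\pi$-invariant way. Reading a path from a base vertex $o$ to $ro$ therefore defines a morphism on $\ker \pi$. If the word read along a non-trivial geodesic were trivial, commutations would bring two inverse letters together. These commutations can be performed across squares of $X$, and by (ii) the resulting geodesic would backtrack.
\end{proof}

By (i), for every $p \in \Can$ the hyperplanes whose supports contain $p$ are the edges of a dual tree $\Tr_p$. Every $g$ such that $\pi(g)p=p$ acts on $\Tr_p$.

All our new morphisms to $F$, $T$, $V$ come from the next construction. We denote by $\bar{J}$ the oriented hyperplane opposite to $J$, and we fix a vertex $o$.

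\begin{lemma}\label{lem:twist}
Let $G \leq D$ and let $\psi : G \to Y$ be a morphism. Let $\lambda$ be a map from oriented hyperplanes to $Y$ such that $\lambda(\bar{J})=\lambda(J)^{-1}$, such that $\lambda(gJ)=\psi(g)\lambda(J)\psi(g)^{-1}$ for $g \in G$, and such that transverse hyperplanes have commuting images. Then the product $\Lambda(v,v')$ of the values of $\lambda$ along a path from $v$ to $v'$ does not depend on the path, and
$$\psi_\lambda(g)=\Lambda(o,go)\,\psi(g)$$
defines a morphism $G \to Y$. If $\psi(r)=1$, then $\psi_\lambda(r)$ is conjugate to $\Lambda(v,rv)$ for every vertex $v$.
\end{lemma}

\begin{proof}
The product is trivial along backtracks and squares, hence along all loops. The other assertions follow from $\Lambda(gv,gv')=\psi(g)\Lambda(v,v')\psi(g)^{-1}$.
\end{proof}

\subsection{Classes of hyperplanes}

Since there are no inversions, every $g \in D$ either fixes a vertex or translates a bi-infinite geodesic, called an \emph{axis} \cite{Hag}. Let $\Sk(g)$ be the set of hyperplanes crossing an axis, with $\Sk(g)=\emptyset$ if $g$ fixes a vertex. It is a finite union of $\langle g \rangle$-orbits, and it has the following standard properties.
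\begin{itemize}
\item[(S1)] For any vertex $v$, we have $J \in \Sk(g)$ if and only if $J$ separates $g^{-n}v$ from $g^nv$ for all large $n$. The side of $J$ containing $g^nv$ is then eventually constant, and does not depend on $v$.
\item[(S2)] If halfspaces satisfy $g\hs \subsetneq \hs$ and $g\hs \subset \ks \subset \hs$, then the hyperplane $\partial\ks$ bounding $\ks$ belongs to $\Sk(g)$.
\item[(S3)] If $g$ acts on a dual tree, the edges of this tree which belong to $\Sk(g)$ are those of the axis of $g$ in the tree. There are none if $g$ is elliptic in the tree.
\end{itemize}
The first two hold because only finitely many hyperplanes separate two given vertices, and the third because geodesics project to geodesics.

Now fix a subgroup $G \leq D$ and a normal subgroup $N \lhd G$ contained in $\ker\pi$.

\begin{definition}
Let $E=\bigcup_{r \in N}\Sk(r)$, and join two hyperplanes of $E$ when their supports intersect. A \emph{class} is a connected component $B$ of this graph. We set $U_B=\bigcup_{J \in B}U_J$.
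\end{definition}

The sets $U_B$ are open and pairwise disjoint, and $G$ permutes the classes, with $U_{gB}=\pi(g)U_B$. Classes play the role of the irreducible factors of the essential core of Caprace and Sageev \cite{CS}.

\begin{lemma}\label{lem:convex}
If $J,J' \in E$ are not transverse, then they belong to the same class, and so does every hyperplane separating them.
\end{lemma}

\begin{proof}
Let $K$ separate $J$ from $J'$. Each side of $K$ contains a halfspace bounded by a hyperplane of $E$. By (S1), each side therefore contains an $N$-translate of an edge of $K$. The $N$-translates of $K$ have the same support, so no two of them are transverse. We thus get halfspaces $\ks_1 \supsetneq \ks_2 \supsetneq \ks_3$ bounded by $N$-translates of $K$, with $\partial\ks_2=K$. Two of them lie in the same $N$-orbit, so $K \in E$ by (S2). Finally, in a maximal nested sequence of hyperplanes from $J$ to $J'$, consecutive terms have intersecting supports by Lemma \ref{lem:basic}(i).
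\end{proof}

\begin{lemma}\label{lem:rigid}
Let $B$ be a class and $g \in G$. If $\pi(g)$ is the identity on $U_B$ and $\Sk(g) \cap B=\emptyset$, then $g$ fixes every hyperplane of $B$.
\end{lemma}

\begin{proof}
Notice that $gB=B$. Let $v$ be a vertex fixed by $g$ or lying on an axis of $g$. For $J \in B$, let $J^+$ be the halfspace bounded by $J$ not containing $v$, and let $d(J)$ be the number of $K \in B$ with $K^+ \supsetneq J^+$. No hyperplane of $B$ separates $v$ from $gv$, so $g(J^+)=(gJ)^+$ and $d(gJ)=d(J)$.

Suppose that $gJ \neq J$, with $d(J)$ minimal. The hyperplanes $J$ and $gJ$ have the same chart, so they are not transverse. As $d(J)=d(gJ)$, the halfspaces $J^+$ and $gJ^+$ are not nested, so they are disjoint. A hyperplane $K$ separating them would lie in $B$ by Lemma \ref{lem:convex}, and $K^+$ would contain exactly one of them. Then $d(K)<d(J)$, so $gK^+=K^+$, which is absurd. Hence some vertex is the origin of an edge entering $J^+$ and of an edge entering $gJ^+$. These edges have the same label and the same chart, contradicting Lemma \ref{lem:basic}(ii).
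\end{proof}

\section{Abelian normal subgroups}\label{sec:abelian}

In this section $D=D_b(\PP,w)$, and $N \lhd G \leq D$ is an \emph{abelian} normal subgroup contained in $\ker\pi$. We prove:

\begin{prop}\label{prop:abelian}
Let $Y \in \{F,T,V\}$ contain $\pi(G)$. If $Y=V$, assume that $G$ is finitely generated or that $G=D$. Then there is a morphism $\varphi : G \to Y$ such that $\ker\varphi \leq \ker\pi$ and $N \cap \ker\varphi=\{1\}$.
\end{prop}

\subsection{Oriented classes}

An element $r \in N$ orients each hyperplane of $\Sk(r)$, in the direction in which its axes cross it. For a class $B$, let $Q_B$ be the group of homeomorphisms of $U_B$ induced through $\pi$ by the stabiliser of $B$ in $G$.

\begin{lemma}\label{lem:oriented}
Let $B$ be a class.
\begin{itemize}
\item[(i)] If $r \in N$ and $\Sk(r)$ meets $B$, then $B \subset \Sk(r)$.
\item[(ii)] The group $Q_B$ is finite.
\item[(iii)] Two elements as in (i) orient the hyperplanes of $B$ either all in the same way or all in opposite ways. We call the two resulting orientations of $B$ \emph{oriented classes}.
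\item[(iv)] If $g \in G$ and $\pi(g)$ is the identity on $U_B$, then $g$ preserves both orientations of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J \in \Sk(r)$ and $J' \in \Sk(r')$, where $r,r' \in N$, and suppose that $p \in U_J \cap U_{J'}$. By (S3), $r$ and $r'$ are hyperbolic in $\Tr_p$. They commute, so they have the same axis there, and $J' \in \Sk(r)$. This proves (i). Since $r$ preserves charts and has finitely many orbits in $\Sk(r)$, the set $\{e_J \mid J \in B\}$ is finite. The group $Q_B$ permutes it faithfully, hence (ii).

For $p \in U_B$, the hyperplanes of $B$ whose supports contain $p$ form a line $L_p \subset \Tr_p$, along which every $r$ as in (i) translates. So two such elements which agree on the orientation of one hyperplane of $L_p$ agree on all of $L_p$. Item (iii) follows from the connectedness of $B$.

Let $g$ be as in (iv). If $\Sk(g) \cap B=\emptyset$, we conclude by Lemma \ref{lem:rigid}. Otherwise, choose $J \in \Sk(g) \cap B$ and $p \in U_J$. Then $g$ is hyperbolic in $\Tr_p$ and preserves $L_p$, so it translates along $L_p$ and preserves its orientation.
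\end{proof}

In particular, $\pi(G)$ acts on the set of oriented classes. Fix a non-trivial $z \in F$.

\begin{definition}
A \emph{model} consists of a morphism $\sigma : \pi(G) \to Y$, a $\pi(G)$-set $\Omega$, an equivariant finite-to-one map $\beta$ from $\Omega$ to the set of oriented classes, and charts $(f_\omega)_{\omega \in \Omega}$ with pairwise disjoint images such that $\sigma(s)f_\omega=f_{s\omega}$. We require that $z_\omega=f_\omega zf_\omega^{-1}$, extended by the identity, belong to $Y$; this is automatic if $Y=V$. The model \emph{covers} $B$ if an orientation of $B$ lies in $\beta(\Omega)$.
\end{definition}

\begin{lemma}\label{lem:model}
Every model yields a morphism $\varphi : G \to Y$ with $\ker\varphi \leq \ker\sigma\pi$ such that $\varphi(r) \neq 1$ whenever $r \in N$ and $\Sk(r)$ contains a class covered by the model.
\end{lemma}

\begin{proof}
Set $\lambda=1$ outside $E$. For an oriented hyperplane $J$ of $E$, set
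$$\lambda(J)=\prod_{\omega \, : \, J \in \beta(\omega)} z_\omega \ \prod_{\omega \, : \, \bar{J} \in \beta(\omega)} z_\omega^{-1}.$$
The $z_\omega$ commute, and Lemma \ref{lem:twist} gives a morphism $\varphi=(\sigma\pi)_\lambda$.

If $\varphi(g)=1$, then $\sigma\pi(g)$ is a product of elements $z_\omega^{\pm1}$. So it is the identity outside the sets $f_\omega(\Can)$, and it preserves each of them. As it permutes the charts $f_\omega$, it fixes all of them, and therefore it is trivial.

Now suppose that $\beta(\omega)$ is an orientation of $B \subset \Sk(r)$, and let $v$ lie on an axis of $r$. Between $v$ and $rv$, this axis crosses at least one hyperplane of $B$, and all these crossings follow the same orientation of $B$. So $\Lambda(v,rv)$ acts on $f_\omega(\Can)$ as a non-zero power of $z_\omega$.
\end{proof}

\subsection{Construction of models}

\begin{lemma}\label{lem:free}
There is a model, in which $\sigma$ is the inclusion, covering all the classes $B$ such that $Q_B$ acts freely on $U_B$.
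\end{lemma}

\begin{proof}
Choose a class $B$ in each orbit of such classes, and orient it. As $Q_B$ is finite, some cone $u\Can \subset U_B$ is disjoint from its images under $Q_B \setminus \{1\}$. Put $f_B(\xi)=u\xi$. If $s \in \pi(G)$ and $s(u\Can)$ meets $u\Can$, then $s$ is the identity on $U_B$. So the distinct charts $sf_B$ have disjoint images, and we let $\Omega$ be the set of all of them. The map $\beta(sf_B)=sB$ is well defined by Lemma \ref{lem:oriented}(iv), and finite-to-one because $Q_B$ is finite. Each $z_\omega$ is a $\pi(G)$-conjugate of an element of $F$, so it belongs to $Y$.
\end{proof}

\begin{lemma}\label{lem:whole}
If $G=D$ and the class $B$ is not $D$-invariant, then $Q_B$ is trivial.
\end{lemma}

\begin{proof}
Let $gB \neq B$, and let $J$ be a hyperplane of $B$ with either orientation, labelled $u \to u'$. By Lemma \ref{lem:convex}, $J$ and $gJ$ are transverse. So they contain two edges labelled $u \to u'$ which start from a common vertex $[\Delta]$ and use no common wire. The first wires used by these edges carry the same letter. Conjugating their transposition by $\Delta$, we get $h \in D$ such that $\pi(h)$ exchanges $W=e_J\kappa_{|u|,1}(\Can)$ with a subset of $U_{gB}$ and fixes all other points. As $h$ permutes the classes, $hB=gB$. So $\pi(h)$ moves every point of $U_B$, which gives $W=U_J=U_B$ and $|u|=1$.

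Thus every edge dual to a hyperplane of $B$ replaces a single wire with a single wire having the same chart, whose image is $U_B$. Follow an axis of an element $r \in N$ with $B \subset \Sk(r)$. The hyperplanes of other classes do not use this wire, so all the hyperplanes of $B$ have the same chart. Hence $Q_B$ is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:abelian}]
By Lemmas \ref{lem:basic}(iii) and \ref{lem:oriented}(i), $\Sk(r)$ contains a class for every non-trivial $r \in N$.

Suppose that $Y$ is $F$ or $T$. An element of $Q_B$ with a fixed point preserves the linear order on $U_B$ obtained by cutting the cyclic order at that point. It has finite order, so it is trivial. Lemmas \ref{lem:free} and \ref{lem:model} then give the conclusion.

Suppose that $Y=V$. It suffices to cover all the classes with finitely many models, because the product of $\pi$ with the morphisms of Lemma \ref{lem:model} takes values in a finite power of $V$.

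First let $G$ be finitely generated. By (S1), each hyperplane of $E$ separates two points of $Go$, so it is a translate of a hyperplane separating $o$ from $ao$ for some generator $a$. Hence there are finitely many orbits of classes. Given a class $B$, choose eventually zero sequences $p_1,\ldots,p_k \in U_B$, with $k \geq 1$, such that only the identity of $Q_B$ fixes all of them. Let $\Omega$ be the $\pi(G)$-orbit of $\omega_0=(p_1,\ldots,p_k)$. An element of $\pi(G)$ fixing some $p_i$ preserves $U_B$, so each coordinate projection of $\Omega$ has fibres of size at most $|Q_B|$. Proposition \ref{prop:tuples} therefore provides $\sigma$ and the charts $f_\omega$. Orienting $B$ and setting $\beta(s\omega_0)=sB$, we get a model which covers the orbit of $B$.

Finally, let $G=D$. Lemmas \ref{lem:free} and \ref{lem:whole} cover the classes which are not invariant. Let $B_1,B_2,\ldots$ be the invariant ones; there are at most countably many, since the $U_B$ are disjoint and open. The action on their orientations gives a morphism from $\pi(D)$ onto a countable subgroup $A \leq \prod_n \Z/2\Z$. Choose a basis $a_1,a_2,\ldots$ of $A$, followed by zeros if it is finite. The words
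$$w_n=0\,a_1(n)\,0\,a_2(n)\cdots 0\,a_n(n)\,1$$
define disjoint cones. For each $k$, there is a clopen set $O_k$ which contains $w_n\Can$ if $a_k(n)=1$ and avoids it otherwise: take the sequences whose $2k$th digit is $1$, and correct this set on the first $k-1$ cones. Let $a_k$ act by exchanging $0\xi$ and $1\xi$ for $\xi \in O_k$. This defines a morphism $\pi(D) \to A \to V$. Assigning the charts $\xi \mapsto 0w_n\xi$ and $\xi \mapsto 1w_n\xi$ to the two orientations of $B_n$, we get a model covering every $B_n$.
\end{proof}

\section{Planar diagram groups}\label{sec:planar}

In this section $G=D=D(\PP,w)$ acts on the planar graph $X$, and $N=\ker\pi$. Supports of hyperplanes are now intervals of $\Can$, and hence so are the sets $U_B$.

\subsection{Subgroups attached to a class}

For $g \in D$, let $U_g$ be the union of the supports of the hyperplanes of $\Sk(g)$. For a class $B$, let $I_B \lhd \stab(B)$ be the subgroup fixing every hyperplane of $B$.

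\begin{lemma}\label{lem:inert}
If $gJ=J$, then $\pi(g)$ is the identity on $U_J$ and $U_g \cap U_J=\emptyset$. Moreover, $g \in I_B$ if and only if $U_g \cap U_B=\emptyset$.
\end{lemma}

\begin{proof}
If $gJ=J$, then $\pi(g)e_J=e_J$. For $p \in U_J$, the element $g$ thus acts on $\Tr_p$ and fixes an edge, so $p \notin U_g$ by (S3).

In view of Lemma \ref{lem:rigid}, it remains to see that $\pi(g)$ is the identity outside $U_g$. Let $g \neq 1$ and let $v$ lie on an axis of $g$. A wire of $v$ is either used by an edge of the axis, and then the image of its chart lies in $U_g$, or it is a wire of every vertex of the axis, and then this image avoids $U_g$. The same holds for $gv$. Since $\pi(g)$ preserves $U_g$, it permutes the finitely many charts of the wires of the second kind. It is increasing, so it fixes each of them.
\end{proof}

Consequently $N_B=\{r \in N \mid U_r \subset U_B\}=N \cap \bigcap_{B' \neq B}I_{B'}$ is a normal subgroup of $\stab(B)$. It meets $I_B$ trivially, so it commutes with $I_B$.

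\begin{lemma}\label{lem:components}
The subgroups $N_B$ are non-trivial and generate $N$.
\end{lemma}

\begin{proof}
Let $r \in N$ be non-trivial and let $\Gamma$ be a vertex on an axis. Write $r=\Gamma\Delta\Gamma^{-1}$ with $\Delta$ reduced. The transistors of $\Delta$ correspond to the hyperplanes separating $\Gamma$ from $r\Gamma$. Let $B_1,\ldots,B_k$ be their classes; these are all the classes meeting $\Sk(r)$. As the $U_{B_i}$ are disjoint intervals, we can number them so that $\Delta=\epsilon+\Delta_1+\epsilon+\cdots+\Delta_k+\epsilon$, where $\Delta_i$ contains the transistors of class $B_i$. Since $\pi(r)=1$, the $j$th wires of $\Gamma$ and $r\Gamma$ have the same chart for every $j$. So $\Delta_i$ occupies the same positions at the top and at the bottom of $\Delta$, and $r_i=\Gamma(\epsilon+\Delta_i+\epsilon)\Gamma^{-1}$ is a non-trivial element of $N$. The hyperplanes separating points of $\langle r_i \rangle\Gamma$ have their supports in $U_{B_i}$, so $r_i \in N_{B_i}$. Finally, $r=r_1\cdots r_k$.
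\end{proof}

\subsection[Producing a free product]{Producing $\Z^2 \ast \Z$}

A \emph{cut} of a vertex $\Gamma$ is a decomposition $ab$ of its bottom label, where $a$ or $b$ may be empty. Its \emph{left group} is $\Gamma(D(\PP,a)+\epsilon)\Gamma^{-1}$ and its \emph{right group} is $\Gamma(\epsilon+D(\PP,b))\Gamma^{-1}$.

\begin{prop}\label{prop:freeproduct}
Let $B$ be a class. If neither the left group nor the right group of some cut lies in $I_B$, then $D$ contains $\Z^2 \ast \Z$.
\end{prop}

\begin{proof}
Let $v$ be the vertex, and let $\Can=\Can^- \sqcup \Can^+$ be the partition into two intervals defined by the cut. Choose $\alpha$ in the left group and $\beta$ in the right group, both outside $I_B$. They commute. The hyperplanes separating $\alpha^i\beta^jv$ from $\alpha^{i'}\beta^jv$ have supports in $\Can^-$, and those separating it from $\alpha^i\beta^{j'}v$ have supports in $\Can^+$. By (S1), $U_\alpha \subset \Can^-$ and $U_\beta \subset \Can^+$, and
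\begin{equation}\label{eq:contains}
U_{\alpha^i\beta^j} \text{ contains } U_\alpha \text{ or } U_\beta \text{ whenever } (i,j) \neq (0,0).
\end{equation}
In particular $A=\langle \alpha,\beta \rangle \simeq \Z^2$. Say that a hyperplane is \emph{straddling} if its support meets both $\Can^-$ and $\Can^+$. Such a support contains $\max\Can^-$, so straddling hyperplanes are pairwise non-transverse. They are permuted by $A$ and by $N$, and none separates two points of $Av$.

By Lemma \ref{lem:inert}, there are $J_\alpha,J_\beta \in B$ whose supports meet $U_\alpha$ and $U_\beta$ respectively. A path between them in the connected graph $B$ contains a straddling hyperplane $J$.

\begin{claim}
There are $r \in N$ and a halfspace $\hs$, bounded by an $N$-translate of $J$, such that $r\hs \subsetneq \hs$ and such that $N$-translates of $J_\alpha$ and of $J_\beta$ separate $\partial\hs$ from $r\partial\hs$.
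\end{claim}

Suppose that $\partial\ks \in B$ and that the support of $K \in B$ meets that of $\partial\ks$. By (S1), an $N$-translate of $K$ has an edge inside $\ks$. It is not transverse to $\partial\ks$, so it bounds a halfspace strictly contained in $\ks$. Now take a closed path in $B$, based at $J$, which visits $J_\alpha$ and $J_\beta$ at intermediate steps (repetitions are allowed). Going twice around it and applying this observation at each step, we get a strictly decreasing sequence of halfspaces. The first, middle and last ones are bounded by $N$-translates of $J$, so two of them lie in the same $N$-orbit. This proves the claim.

No non-trivial $\gamma \in A$ fixes two consecutive hyperplanes $r^n\partial\hs$ and $r^{n+1}\partial\hs$. Indeed, a non-trivial power of $\gamma$ would fix all the hyperplanes between them, including $N$-translates of $J_\alpha$ and $J_\beta$, contradicting \eqref{eq:contains} and Lemma \ref{lem:inert}.

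Choose $n$ such that $v \in r^{-n}\hs \setminus r^n\hs$, and put $O^+=r^{n+1}\hs$ and $O^-=X \setminus r^{-n-1}\hs$. Let $\gamma \in A$ be non-trivial. If $\gamma$ fixed $\partial O^+$, it would permute the finitely many straddling hyperplanes separating $v$ from $O^+$, and a power would also fix $r^n\partial\hs$. So $\partial O^+$ and $\gamma\partial O^+$ are distinct, and they are not transverse. The halfspaces $O^+$ and $\gamma O^+$ both avoid $v$, and they are not nested, by (S2), because $\Sk(\gamma)$ contains no straddling hyperplane. Hence $\gamma O^+ \cap O^+=\emptyset$. In the same way, $\gamma O^- \cap O^-=\emptyset$.

Finally, set $s=r^{2n+2}\alpha r^{-2n-2}$. For $l \neq 0$,
$$s^l(X \setminus O^+)=r^{2n+2}\alpha^lO^- \subset r^{2n+2}(X \setminus O^-)=O^+.$$
By the ping-pong lemma, $\langle A,s \rangle \simeq \Z^2 \ast \Z$.
\end{proof}

\subsection{Trees and the main embedding}

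The next construction adapts to a single class the left hyperplanes of Genevois \cite{Gen18}. It should be compared with his theorem that planar diagram groups without $\Z^2$ are free \cite{Gen17}.

\begin{prop}\label{prop:trees}
Suppose that $D$ does not contain $\Z^2 \ast \Z$. One can assign to every class $B$, equivariantly under $D$, a subtree $\Tr_B$ of a dual tree such that:
\begin{itemize}
\item[(i)] the edges of $\Tr_B$ are hyperplanes of $B$;
\item[(ii)] the stabiliser in $\stab(B)$ of every vertex of $\Tr_B$ is $I_B$;
\item[(iii)] the axes in $X$ of every $r \in N \setminus I_B$ project to a line of $\Tr_B$.
\end{itemize}
\end{prop}

\begin{proof}
As a cut of a vertex $v$ moves from left to right, its left group increases from $\{1\}$ to $D$, and $D \neq I_B$. So there is a unique wire of $v$, its \emph{head}, such that the left group lies in $I_B$ for the cut just before it but not for the cut just after it. By Proposition \ref{prop:freeproduct}, the right group of the latter cut lies in $I_B$.

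Call an edge \emph{critical} if it uses the head of its initial vertex. Equivalently, the left group lies in $I_B$ for the cut just before the wires used, but not for the cut just after them. Now, if an edge uses wires on only one side of a cut, then this cut induces a cut of its other endpoint with the same left group. It follows that the reverse of a critical edge is critical, that the side opposite to a critical edge in a square is critical, and that the endpoints of a non-critical edge have the same head. We can thus speak of critical hyperplanes. Two critical edges starting from a vertex share a wire, so these hyperplanes are pairwise non-transverse. Let $\Tr$ be their dual tree, on which $\stab(B)$ acts.

Suppose that $g \in \stab(B)$ fixes the image in $\Tr$ of a vertex $\Gamma$. No edge of a geodesic from $\Gamma$ to $g\Gamma$ uses the head, so $g\Gamma=\Gamma(\Delta+\epsilon+\Delta')$, where $\epsilon$ is the common head. As $g$ normalises $I_B$, the heads of $\Gamma$ and $g\Gamma$ have the same position in their common bottom label. So $\Delta$ and $\Delta'$ have equal top and bottom labels. Hence $g$ is the product of an element of the left group before the head and an element of the right group after it, and $g \in I_B$.

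In particular, the elements of $N \setminus I_B$ are hyperbolic in $\Tr$. Let $\Tr_B$ be the union of the axes of all the hyperbolic elements of $N$, that is, the minimal $N$-invariant subtree. Its edges belong to $E$ by (S3). A non-trivial element of $N_B$ is hyperbolic in $\Tr$ and fixes every hyperplane of $E \setminus B$, so none of these is an edge of $\Tr$. This proves (i). It follows that $I_B$ acts trivially on $\Tr_B$, which completes the proof of (ii). Item (iii) holds by construction.
\end{proof}

\begin{thm}\label{thm:V}
If $D$ is countable and does not contain $\Z^2 \ast \Z$, then it embeds into $V$.
\end{thm}

\begin{proof}
The group $D$ acts on the countable forest $\bigsqcup_B\Tr_B$. The stabiliser of a vertex or an edge of $\Tr_B$ is $I_B$, which acts trivially on $U_B$. So we can choose, for every vertex $y$ of every $\Tr_B$, a chart $f_y$ whose image is a proper subset of $U_B$, in such a way that $f_{gy}=\pi(g)f_y$. Choose also a $D$-invariant map $\mu$ from the oriented edges of the forest to $V$, with $\mu(\bar{J})=\mu(J)^{-1}$, which sends representatives of the orbits of unoriented edges injectively to a basis of a free subgroup.

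Let $J$ be such a representative, going from $y$ to $y'$ in $\Tr_B$. Some clopen subset of $U_B$ properly contains $f_y(\Can)$ and properly contains $f_{y'}(\Can)$. So there is $\lambda(J) \in V$, equal to the identity outside $U_B$, such that
\begin{equation}\label{eq:transport}
\lambda(J)f_{y'}=f_y\,\mu(J).
\end{equation}
Since $\pi(I_B)$ commutes with $\lambda(J)$, we can extend $\lambda$ by $\lambda(gJ)=\pi(g)\lambda(J)\pi(g)^{-1}$ and $\lambda(\bar{J})=\lambda(J)^{-1}$. Then \eqref{eq:transport} holds for all oriented edges of the forest. Put $\lambda=1$ on the other hyperplanes. Two transverse hyperplanes of the forest belong to distinct classes, so their images commute, and Lemma \ref{lem:twist} gives $\pi_\lambda : D \to V$.

Let $r \in N$ be non-trivial, let $v$ lie on an axis, and choose $B$ with $r \notin I_B$. The segment from $v$ to $rv$ projects to a non-trivial geodesic $J_1,\ldots,J_n$ of $\Tr_B$, from some $y$ to $ry$. The other hyperplanes it crosses contribute elements which are the identity on $U_B$. As $f_{ry}=f_y$, equation \eqref{eq:transport} gives
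$$\Lambda(v,rv)f_y=f_y\,\mu(J_1)\cdots\mu(J_n).$$
The word on the right is reduced: an element sending $\bar{J}_i$ to $J_{i+1}$ would fix a vertex of $\Tr_B$, hence all of $\Tr_B$. So $\pi_\lambda(r) \neq 1$, and $(\pi,\pi_\lambda) : D \to V \times V$ is injective.
\end{proof}

\section{Applications}\label{sec:app}

\subsection[Embeddings into F, T, V]{Embeddings into $F$, $T$, $V$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
View $G$ as a subgroup of $D_b(\PP,w)$. The group $R_0=G \cap \ker\pi$ embeds into a right-angled Artin group by Lemma \ref{lem:basic}(iii). Apply Proposition \ref{prop:abelian} to the centre $N$ of $R_0$, and put $R=\ker\varphi$. Then $R \leq R_0$ and $R \cap N=\{1\}$. Let $a$ be central in $R$ and let $b \in R_0$. The normal closure of $a$ in $\langle a,b \rangle$ lies in the centre of $R$, so $\langle a,b \rangle$ is not free of rank two. By \cite{Bau}, $a$ and $b$ commute. Hence $a \in R \cap N=\{1\}$.
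\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
A group of piecewise linear homeomorphisms of an interval does not contain $\Fr$ \cite{BS}, so (i) follows from Corollary \ref{cor:main}. Item (iii) follows from Theorem \ref{thm:V} and \cite{BSD}.

Every element of $T$ has a periodic point in the circle \cite{GhS}. So an element of infinite order has a power whose fixed set has finite non-empty boundary. Its centraliser virtually fixes a point, and therefore does not contain $\Fr$. Thus $T$ contains neither $\Fr \times \Z$ nor $\Z^2 \ast \Z$.

Conversely, suppose that the planar diagram group $D$ contains neither group, and use the notation of Section \ref{sec:planar}. If $N$ is abelian, then $D$ does not contain $\Fr$, so it embeds into $F \leq T$. Otherwise some $N_B$ is non-abelian, since these subgroups commute with each other and generate $N$. It acts freely on $\Tr_B$, so it contains $\Fr$. Now $I_B$ commutes with $N_B$, meets it trivially, and is torsion-free like $D$. Hence $I_B$ is trivial. By Lemma \ref{lem:components}, $B$ is then the only class, so $D$ acts freely on $\Tr_B$. Thus $D$ is a countable free group, and it embeds into $T$.
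\end{proof}

\subsection[Embeddings into 2V]{Embeddings into $2V$}

Put $Z_n=\Can \times \Can \times \{1,\ldots,n\}$. Call a bijection between clopen subsets of $Z_m$ and $Z_n$ \emph{admissible} if it is locally of the form $(a\xi,b\eta,i) \mapsto (a'\xi,b'\eta,j)$. Any two non-empty clopen sets are related by an admissible bijection, so the admissible bijections of $Z_n$ form a copy of $2V$ \cite{Brin}. As in Salo's work \cite{Salo}, we use $\Can \times \Can$ as a tape on which a point carries its own itinerary.

\begin{proof}[Proof of Theorem \ref{thm:2V}]
We may assume that $\mathcal{R}$ is countable. A \emph{symbol} is a triple $s=(\rho,i,j)$, where $\rho=(u \to u')$, $1 \leq i \leq |u|$ and $1 \leq j \leq |u'|$. We identify the symbols with distinct words of the form $1^k0$, $k \geq 1$. Define a partial map $\psi_\rho$ from $Z_{|u|}$ to $Z_{|u'|}$ by
$$\psi_\rho(\xi,s\eta,i)=(s\xi,\eta,j) \quad \text{for } s=(\rho,i,j),$$
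provided that $\xi$ does not begin with a symbol of the form $(\rho^{-1},j',i)$. It is an admissible bijection between clopen sets, and its domain avoids the range of $\psi_{\rho^{-1}}$. As the same holds for $\rho^{-1}$, the union of $\psi_\rho$ and $\psi_{\rho^{-1}}^{-1}$ is again an admissible bijection. Its domain and range avoid $(0^\infty,0^\infty,1)$. So the maps $\psi_\rho$ extend to admissible bijections $\varphi_\rho : Z_{|u|} \to Z_{|u'|}$ with $\varphi_{\rho^{-1}}=\varphi_\rho^{-1}$.

Place a copy of $\Can \times \Can$ on each wire of a $(w,w)$-diagram, and let points flow down, applying $\varphi_\rho$ at each transistor labelled $\rho$. Dipoles have no effect, so we get a right action of $D_b(\PP,w)$ on $Z_{|w|}$ by admissible bijections. Non-trivial diagrams without transistors act non-trivially. Let $\Delta$ be a reduced diagram of our group which has a transistor.

Say that the $j$th bottom wire of a transistor labelled $\rho$ is \emph{bad} if it is the $j$th top wire of a transistor labelled $\rho^{-1}$. We claim that every transistor $t$ of $\Delta$ has a bottom wire which is not bad. Otherwise, let $t_1,\ldots,t_n$ be the transistors reached by its bottom wires, and choose $j$ such that no $t_i$ lies strictly above $t_j$. The transistors strictly above $t_j$ form a diagram whose bottom wires include the bottom wires of $t$ and the top wires of $t_j$. These two lists spell the same word and have the same $j$th term. In the planar and annular cases, both consist of consecutive wires, so they coincide. In the torsion-free case they coincide too, since two bottom wires with the same letter could be transposed to give an element of order two. So $t$ and $t_j$ form a dipole, a contradiction.

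Consequently, some path from the top to the bottom of $\Delta$ meets $n \geq 1$ transistors and no bad wire. Record as symbols $s_1,\ldots,s_n$ the labels of these transistors, together with the positions at which the path enters and leaves them. The point $(0^\infty,s_1\cdots s_n0^\infty)$ flows along this path and becomes $(s_n\cdots s_10^\infty,0^\infty)$. So $\Delta$ acts non-trivially.
\end{proof}

\subsection{Two counterexamples}

\begin{prop}\label{prop:counter}
Some countable solvable subgroup of a braided diagram group does not embed into $V$.
\end{prop}

We use Brin's description of the dynamics of an element $g \in V$ \cite[Section 10]{Brin}; see also \cite{BSD}. Some positive power $h$ of $g$ is the identity outside an invariant clopen set $M$, which contains two disjoint finite sets of $h$-fixed points, $\Att(g)$ and $\Rep(g)=\Att(g^{-1})$. Near a point of $\Att(g)$, the map $h$ has the form $a\xi \mapsto ab\xi$ with $b$ non-empty. Its iterates converge to $\Att(g)$ uniformly on compact subsets of $M \setminus \Rep(g)$, and symmetrically for $h^{-1}$. These sets are equivariant under conjugation, and non-empty if $g$ has infinite order.

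\begin{proof}
Let $\PP=\langle x,y \mid x=x^2, \ x^2=y^2 \rangle$. Let $\Theta$ be the sum of two transistors $x^2 \to y^2$. On four wires, let $s_1$ exchange the first and third, and $s_2$ the second and fourth. Consider the $(x^4,x^4)$-diagram $r=\Theta s_1\Theta^{-1}s_1$. Its powers contain no dipole, so it has infinite order. Conjugation by $s_1$ inverts $r$, and $s_1s_2$ commutes with $r$, so conjugation by $s_2$ inverts $r$ too.

View $V$ as the subgroup of $D_b(\PP,x)$ using only the relation $x=x^2$. Given four disjoint cones, split the top wire into cones which include them, apply $r$ to the four corresponding wires, and undo the splitting. The resulting element $r(W_1,\ldots,W_4)$ does not depend on the splitting. Elements defined by disjoint quadruples commute, and an element of $V$ which is a prefix replacement on each $W_i$ conjugates $r(W_1,\ldots,W_4)$ to the element defined by the image cones.

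Let $t_0 \in F$ be given by $00\xi \mapsto 0\xi$, $01\xi \mapsto 10\xi$, $1\xi \mapsto 11\xi$. Choose disjoint cones $W_d \subset 01\Can$ for $d \geq 1$. The cones $W_{d,n}=t_0^nW_d$ are pairwise disjoint; they lie in $1\Can$ if $n \geq 1$ and in $0\Can$ otherwise. Identify $\Can$ with $\{1,2,3,4\} \times \Can$ using the first two digits. Let $t$ act as $t_0$ on each copy, and let $c$ apply the permutation $(1\,3)(2\,4)$ to the first coordinate of $(i,\xi)$ exactly when $\xi \in 1\Can$. Put
$$r_{d,n}=r\big(\{1\} \times W_{d,n},\ \{2\} \times W_{d,n-d},\ \{3\} \times W_{d,n},\ \{4\} \times W_{d,n-d}\big).$$
Then $tr_{d,n}t^{-1}=r_{d,n+1}$, and $cr_{d,n}c^{-1}$ equals $r_{d,n}^{-1}$ if $1 \leq n \leq d$ and $r_{d,n}$ otherwise. The $r_{d,n}$ commute and $\langle t,c \rangle$ is metabelian, so together they generate a countable solvable group $G$.

Suppose that $G$ embeds into $V$, and identify it with its image. Let $h=t^k$ and $M$ be as above for $t$. Put $C=\{\xi \mid ch\xi \neq hc\xi\}$. Around each point of $\Att(t)$ (resp. $\Rep(t)$), choose a cone which $h$ (resp. $h^{-1}$) contracts to this point, and which avoids $C$ if the point is not in the closure $\bar{C}$. Let $K$ be the complement of these cones in $M$. Choose $l \geq 1$ with $h^lK \cap K=\emptyset$, set $d=kl$, and take $\zeta \in \Att(r_{d,0})$.

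The point $\eta_j=h^{-j}ch^j\zeta$ lies in $\Rep(r_{d,0})$ if $1 \leq j \leq l$, and in $\Att(r_{d,0})$ otherwise. So $(\eta_j)$ takes finitely many values, $\eta_0 \neq \eta_1$ and $\eta_l \neq \eta_{l+1}$. The two inequalities mean that $\zeta,h^l\zeta \in C$. If $h$ fixed $\zeta$, then $c\zeta$ would be $h$-periodic, hence fixed, and $(\eta_j)$ would be constant. So the points $h^j\zeta$ are distinct, and they converge to some $p \in \Att(t)$.

There is $\eta$ such that $ch^j\zeta=h^j\eta$ for infinitely many $j>0$. It follows that $cp \in \Att(t)$. So, on a small cone around $p$, the maps $h$ and $h'=c^{-1}hc$ are $a\xi \mapsto ab\xi$ and $a\xi \mapsto ab'\xi$, where $ab$ and $ab'$ are prefixes of $p$. They lengthen the common prefix of a point with $p$ by $|b|$ and $|b'|$ respectively. For two large indices $j<j'$ as above, $h^{j'-j}$ and $(h')^{j'-j}$ agree at $h^j\zeta$. Hence $b=b'$, and $p \notin \bar{C}$. Similarly, the limit of $h^{-j}\zeta$ is not in $\bar{C}$. So $\zeta$ and $h^l\zeta$ avoid all our cones. Both lie in $K$, a contradiction.
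\end{proof}

\begin{ex}\label{ex:surface}
Let $\PP=\langle t_i,x_i,y_i \mid t_ix_it_{i+1}=t_iy_it_{i+1} \rangle$, where $i \in \Z/5\Z$, and let $w=t_1x_1\cdots t_5x_5$. No word derived from $w$ has a repeated letter, and the wires used by a transistor are always cyclically consecutive. So $D_b(\PP,w)=D_a(\PP,w)$, and this group acts freely on Farley's square complex. The quotient has $32$ vertices, $80$ edges and $40$ squares, and its links are pentagons. Thus our group is the fundamental group of a closed surface of Euler characteristic $-8$. It does not contain $\Z^2$, and it does not embed into $V$ according to the preprint \cite{Crit}, which is used nowhere in our proofs.
\end{ex}

We have no necessary and sufficient condition for an annular or braided diagram group to embed into $V$. Also, the claim in the proof of Theorem \ref{thm:2V} fails for the diagram $r$ of Proposition \ref{prop:counter}, which leaves the following open.

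\begin{question}
Does every countable braided diagram group embed into some Brin--Thompson group $nV$?
\end{question}

\appendix

\section{About orbits of tuples}

We prove here the result used for finitely generated groups in Section \ref{sec:abelian}. It is the case of tuples which requires an argument. The notion of type below comes from Muller and Schupp \cite{MS}, and the final coding is the one by which Jaspars \cite{Jas} and Bodart, D'Angeli, Perego and Rodaro \cite{BDPR} realise context-free Schreier graphs in $V$.

\begin{prop}\label{prop:tuples}
Let $S \leq V$ be finitely generated, let $p_1,\ldots,p_k \in \Can$ be eventually zero, and let $\Omega$ be the orbit of $\omega_0=(p_1,\ldots,p_k)$. Assume that each projection $\Omega \to Sp_i$ is finite-to-one. Then there are a morphism $\sigma : S \to V$ and charts $(f_\omega)_{\omega \in \Omega}$ with pairwise disjoint images such that $\sigma(s)f_\omega=f_{s\omega}$.
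\end{prop}

\begin{proof}
Fix a finite symmetric generating set, which turns orbits into labelled graphs. Choose $m \geq 1$ such that each generator replaces the prefix of length $m$ with a word of length at most $2m$ depending only on this prefix. The \emph{height} $\hgt(p)$ of an eventually zero sequence is the position of its last $1$, with $\hgt(0^\infty)=0$. A generator changes it by at most $m$. Moreover:
\begin{itemize}
\item[$(\ast)$] If $\xi \neq 0^\infty$ and a path starting from $u\xi$ stays at heights $\geq \hgt(\xi)+m$, then it ends at some $u'\xi$, and its label sends $u\eta$ to $u'\eta$ for every $\eta$.
\end{itemize}
Hence there is an integer $K$ such that two points with heights in $[h,h+m)$, joined by a path staying at heights $\geq h$, are at distance at most $K$. Indeed, for $h \leq m$ there are finitely many such pairs. For $h>m$ we apply $(\ast)$ with $\hgt(\xi)=h-m$, and only finitely many pairs $(u,u')$ occur.

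Let $d$ be the distance to $\omega_0$ in $\Omega$, and $d_i$ the distance to $p_i$ in $Sp_i$. Write $\omega^i$ for the $i$th coordinate of $\omega$. Paths lift to $\Omega$ and the fibre over $p_i$ is finite, so after enlarging $K$ we have $d_i(\omega^i) \leq d(\omega) \leq d_i(\omega^i)+K$.

An \emph{$n$-branch} is a component of the subgraph $\{\omega \mid \hgt(\omega^1) \geq nm\}$. It is the disjoint union of its finite \emph{base}, where $\hgt(\omega^1)<(n+1)m$, and of finitely many $(n+1)$-branches, its \emph{children}. Its \emph{type} is its isomorphism class as a labelled graph endowed with the function $\hgt(\omega^1)-nm$. Put $L=m(4K+2)$, and call $\omega$ \emph{high} if all its coordinates have height greater than $L+m+\max_i\hgt(p_i)$. All but finitely many vertices are high, so all but finitely many branches have a high vertex in their base.

\begin{claim}
If $\omega$ is a high vertex in the base of an $n$-branch, then $\hgt(\nu^i) \geq \hgt(\omega^i)-L$ for every vertex $\nu$ of this branch and every $i$.
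\end{claim}

For $\nu$ in the branch, follow a geodesic from $\nu^1$ to $p_1$, and stop just before the height first drops below $nm$. The point reached is within $K$ of $\omega^1$. So $d_1(\nu^1) \geq d_1(\omega^1)-K$, and $d(\nu) \geq d(\omega)-2K$.

Suppose that, along a path in the branch starting from $\omega$, the height of the $i$th coordinate drops below $h=\hgt(\omega^i)-L$. Let $\nu$ be the vertex just before this first happens. Let $q$ be the point defined in the same way on a geodesic from $\omega^i$ to $p_i$. Then $q$ is within $K$ of $\nu^i$, and at distance at least $(L-m)/m=4K+1$ from $\omega^i$. Hence $d(\nu) \leq d_i(q)+2K \leq d(\omega)-2K-1$. This contradiction proves the claim.

By the claim and $(\ast)$, paths in such a branch starting from $\omega$ only read and modify the prefixes of length $L+m$ of its coordinates. So the type of the branch is determined by these prefixes and by $\hgt(\omega^1)-nm$. Therefore there are finitely many types.

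Choose a representative of each type, the $0$-branch $\Omega$ representing its own. Choose also an isomorphism from each child of a representative to the representative of its type. By composition, every branch is identified with a representative. Define a finite directed graph whose vertices are the types and two more vertices $\iota,\tau$, with the following edges:
\begin{itemize}
\item an edge from $\iota$ to $\theta$ for each vertex in the base of the representative of $\theta$;
\item an edge from $\theta'$ to $\theta$ for each child of type $\theta'$ of the representative of $\theta$;
\item an edge from the type of $\Omega$ to $\tau$, and two loops $0,1$ at $\tau$.
\end{itemize}
A vertex $\omega$ lies in the base of a unique branch $C_n$, and there is a unique chain of branches $C_n \subset \cdots \subset C_0=\Omega$. Record the position of $\omega$ in $C_n$, then that of each $C_i$ in $C_{i-1}$, then the edge to $\tau$. This gives a bijection $\omega \mapsto [\omega]$ from $\Omega$ to the set of paths from $\iota$ which stop on reaching $\tau$.

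Let $a$ be a generator. If $n \geq 1$, then $a\omega \in C_{n-1}$; if $n=0$, then $[\omega]$ has only two edges. In both cases, $[a\omega]$ is obtained from $[\omega]$ by replacing its first two edges with a path which has the same endpoints and depends only on $a$ and these edges. The same rule defines a continuous map $\sigma(a)$ on the space of infinite paths from $\iota$. It sends $[\omega]\xi$ to $[a\omega]\xi$ for all $\xi \in \Can$. These points are dense, so $\sigma$ extends to an action of $S$.

Finally, if $l$ edges leave a vertex, label them with the $l$ words defining $\kappa_{l,1},\ldots,\kappa_{l,l}$. Every vertex leads to $\tau$, so every cycle passes through a vertex with $l \geq 2$. Reading labels is therefore a homeomorphism from the infinite paths starting at any given vertex onto $\Can$. It turns each $\sigma(s)$ into an element of $V$, and the maps $\xi \mapsto [\omega]\xi$ into the required charts.
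\end{proof}

\addcontentsline{toc}{section}{References}
{\footnotesize
\begin{thebibliography}{BDPR26}

\bibitem[Bau81]{Bau} A. Baudisch. Subgroups of semifree groups. \emph{Acta Math. Acad. Sci. Hungar.} 38, 1981.

\bibitem[BDPR26]{BDPR} C. Bodart, D. D'Angeli, D. Perego and E. Rodaro. A graph-theoretical characterisation of subgroups of Thompson's group $V$. arXiv:2608.02111.

\bibitem[BGN23]{BGN} P. Bellingeri, A. Genevois and N. Nanda. Right-angled Artin groups are symmetric diagram groups. arXiv:2305.11810.

\bibitem[Bri04]{Brin} M. Brin. Higher dimensional Thompson groups. \emph{Geom. Dedicata} 108, 2004.

\bibitem[BS85]{BS} M. Brin and C. Squier. Groups of piecewise linear homeomorphisms of the real line. \emph{Invent. Math.} 79, 1985.

\bibitem[BSD13]{BSD} C. Bleak and O. Salazar-D\'iaz. Free products in R. Thompson's group $V$. \emph{Trans. Amer. Math. Soc.} 365, 2013.

\bibitem[CH16]{CH} N. Corwin and K. Haymaker. The graph structure of graph groups that are subgroups of Thompson's group $V$. arXiv:1603.08433.

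\bibitem[Cri26]{Crit} \emph{A criterion for virtual freeness in Thompson's group $V$}. Preprint, arXiv:2612.35299.

\bibitem[CS11]{CS} P.-E. Caprace and M. Sageev. Rank rigidity for CAT(0) cube complexes. \emph{Geom. Funct. Anal.} 21, 2011.

\bibitem[Far03]{Far03} D. Farley. Finiteness and CAT(0) properties of diagram groups. \emph{Topology} 42, 2003.

\bibitem[Far05]{Far05} D. Farley. Actions of picture groups on CAT(0) cubical complexes. \emph{Geom. Dedicata} 110, 2005.

\bibitem[Gen17]{Gen17} A. Genevois. Hyperbolic diagram groups are free. \emph{Geom. Dedicata} 188, 2017.

\bibitem[Gen18]{Gen18} A. Genevois. Hyperplanes of Squier's cube complexes. \emph{Algebr. Geom. Topol.} 18, 2018.

\bibitem[Gen19]{Gen19} A. Genevois. Embeddings into Thompson's groups from quasi-median geometry. \emph{Groups Geom. Dyn.} 13, 2019. arXiv:1709.03888.

\bibitem[Gen22]{Survey} A. Genevois. An introduction to diagram groups. arXiv:2211.12068.

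\bibitem[GhS87]{GhS} \'E. Ghys and V. Sergiescu. Sur un groupe remarquable de diff\'eomorphismes du cercle. \emph{Comment. Math. Helv.} 62, 1987.

\bibitem[GS97]{GS97} V. Guba and M. Sapir. Diagram groups. \emph{Mem. Amer. Math. Soc.} 130, 1997.

\bibitem[GS06]{GS06} V. Guba and M. Sapir. Diagram groups are totally orderable. \emph{J. Pure Appl. Algebra} 205, 2006. Numbering as in arXiv:math/0305153.

\bibitem[Hag07]{Hag} F. Haglund. Isometries of CAT(0) cube complexes are semi-simple. arXiv:0705.3386.

\bibitem[Jas26]{Jas} H. Jaspars. On context-free subgroups and R. Thompson's group $V$. arXiv:2608.01168.

\bibitem[MS85]{MS} D. Muller and P. Schupp. The theory of ends, pushdown automata, and second-order logic. \emph{Theoret. Comput. Sci.} 37, 1985.

\bibitem[Sal21]{Salo} V. Salo. Graph and wreath products in topological full groups of full shifts. arXiv:2103.06663.

\end{thebibliography}}

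\end{document}
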